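\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathrm{D}}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\Div}{\mathrm{div}\,}

\begin{document}

\title{Transverse gravito-magnetic fields without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For irrotational dust, vanishing divergence of the gravito-magnetic tensor generates a chain of integrability conditions. It has been conjectured that a nonzero field can satisfy them only in the presence of special symmetries. We disprove this with an explicit family of expanding cosmologies which have positive density, Petrov type~I, two arbitrary functions and no Killing vector. We then determine how restrictive the entire chain is: its analytic solutions can depend on finitely many functions of one variable, but on no function of two or more. If the gravito-electric tensor is also divergence-free, only finitely many constants remain.
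\end{abstract}

\maketitle

\section{Introduction}

In the covariant theory of cosmological perturbations, gravitational waves are carried by the electric and magnetic parts $E_{ab}$ and $H_{ab}$ of the Weyl tensor \cite{h,he}. For a pure wave on a Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) background, both fields have nonzero curl, and both are transverse, i.e. divergence-free. Since these properties are covariant, one can ask which exact solutions share them.

Sopuerta, Maartens, Ellis and Lesame \cite{smel} examined this question for irrotational dust. They showed that time evolution of $(\Div H)_a=0$ produces a chain of integrability conditions, and calculated the first two. From the growing complexity of the chain they inferred that the transverse condition fails in general. They conjectured that it holds only in models with special symmetries, like the known Bianchi and $G_2$ solutions. The conjecture concerns $H_{ab}\neq0$, since the Szekeres models have $H_{ab}=0$ and in general no Killing vector \cite{sz,bst}.

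Here we settle the conjecture, and find how much freedom is left by the chain as a whole. We show that {\em a nonzero gravito-magnetic field can be exactly transverse in an irrotational dust universe with no continuous symmetry.} The examples are elementary and contain two arbitrary functions of one variable. We also show that this kind of freedom is the most that is possible: {\em analytic transverse solutions depend on at most finitely many functions of one variable,} whereas the general irrotational dust solution depends on six functions of three variables. Finally, {\em when both Weyl fields are transverse, there are no free functions at all.}

\section{Covariant equations and the shear eigenframe}

We use the conventions of \cite{smel,m}, with zero cosmological constant. The dust has density $\rho>0$ and 4-velocity $u_a=-\nabla_at$. The surfaces of constant $t$ have metric $h_{ab}$, covariant derivative $\D_a$, alternating tensor $\varepsilon_{abc}$ and Ricci tensor ${}^3\!R_{ab}$. The expansion tensor is $K_{ab}=\D_au_b=\sigma_{ab}+\frac13\Theta h_{ab}$. A dot denotes $u^a\nabla_a$, angled brackets denote the spatial symmetric tracefree part, and
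\[
(\Div S)_a=\D^bS_{ab}\,,\qquad
\curl S_{ab}=\varepsilon_{cd(a}\D^cS_{b)}{}^d\,,\qquad
[S,T]_a=\varepsilon_{abc}S^b{}_dT^{cd}\,.
\]
We need the following standard consequences of the field equations (see e.g. \cite{m}):
\begin{align}
&\dot\rho=-\Theta\rho\,,\qquad \dot\Theta=-K_{ab}K^{ab}-\tfrac12\rho\,,\label{ray}\\
&\dot K_{ab}+\Theta K_{ab}+{}^3\!R_{ab}=\tfrac12\rho h_{ab}\,,\label{evol}\\
&E_{ab}=-\dot K_{ab}-K_{ac}K^c{}_b-\tfrac16\rho h_{ab}\,,\label{E}\\
&\dot H_{ab}=-\Theta H_{ab}+3\sigma_{c\langle a}H_{b\rangle}{}^c-\curl E_{ab}\,,\label{Hdot}\\
&\D^bK_{ab}=\D_a\Theta\,,\qquad H_{ab}=\curl K_{ab}\,,\label{mom}\\
&(\Div E)_a=[\sigma,H]_a+\tfrac13\D_a\rho\,,\qquad (\Div H)_a=-[\sigma,E]_a\,.\label{div}
\end{align}
We call a solution {\em transverse} if $(\Div H)_a=0$, and {\em purely radiative} if $(\Div E)_a=0$ as well.

By Eqs. (\ref{E}) and (\ref{div}), a solution is transverse precisely when $[K,\dot K]=0$. Where the eigenvalues $\theta_i$ of $K_{ab}$ have constant multiplicities, this means that its eigenspaces are Fermi-propagated \cite{mle}. Any orthonormal eigenframe $e_i$ on an initial surface then extends to a Fermi-propagated eigenframe, for which
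\begin{equation}
[u,e_i]=-\theta_ie_i\,.
\label{comm}
\end{equation}
(Indices $i,j,k,l$ run from 1 to 3 and are summed only where indicated.) The metric takes the form
\begin{equation}
ds^2=-dt^2+\sum_iA_i^2\,(\omega^i)^2\,,\qquad \theta_i=\dot A_i/A_i\,,
\label{form}
\end{equation}
where the one-forms $\omega^i$ are independent of $t$. Write $[e_i,e_j]=\sum_kc^k_{ij}e_k$ and $\gamma_{ij}=-c^j_{ij}$. The first of Eqs. (\ref{mom}) says that $\varepsilon_{cda}\D^cK_b{}^d$ is already symmetric. The second therefore gives
\begin{equation}
H_{23}=e_1\theta_2+\gamma_{12}(\theta_2-\theta_1)
=-e_1\theta_3-\gamma_{13}(\theta_3-\theta_1)
\label{H23}
\end{equation}
and its cyclic permutations. The diagonal components $H_{ii}$ are bilinear in the $\theta_i$ and the $c^k_{ij}$.

The transverse solutions with $H_{ab}\neq0$ listed in \cite{smel} are spatially homogeneous or have two commuting Killing vectors, as do the dust models of Senovilla and Vera \cite{sv}. Van den Bergh and Wylleman \cite{vw} later found irrotational dust solutions of Petrov type~I with no symmetry. These have $H_{ab}=0$ and require a positive cosmological constant. The asymmetric type~I dust of Wylleman \cite{w} is rotating. Purely radiative solutions are known to be spatially homogeneous if $H_{ab}$ is diagonal in the shear eigenframe \cite{vbkw,bkvw}, or if the shear is degenerate \cite{kvd}. The general case was left open in those papers.

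\section{Transverse solutions without Killing vectors}

Choose $0<p<1$, and define $\kappa$ and $q>0$ by
\begin{equation}
\kappa=p(1-p)=q(1+q)\,.
\label{pq}
\end{equation}
Then $q<p$; a rational example is $p=\frac35$, $q=\frac15$. Let $f$ and $g$ be positive analytic functions on the real line. With $U=te^x$ and $V=te^{-x}$, consider
\begin{equation}
\begin{gathered}
ds^2=-dt^2+t^2dx^2+B^2dy^2+C^2dz^2\,,\\
B=U^p-f(y)V^{-q}\,,\qquad C=V^{1-p}+g(z)U^{1+q}\,,
\end{gathered}
\label{metric}
\end{equation}
in the region $t>0$, $B>0$. Our first result is the following.

\medskip\noindent
{\bf (A)} {\em The metric (\ref{metric}) describes irrotational dust with $u=\partial_t$, $\rho>0$ and $(\Div H)_a=0$. The tensors $H_{ab}$, $\curl H_{ab}$ and $\curl E_{ab}$ vanish nowhere, and the Petrov type is I on an open dense set. If neither $f$ nor $g$ is constant, no open subset admits a nonzero Killing vector.}
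\medskip

For constant $f$ and $g$ this is a diagonal $G_2$ metric of the kind found in \cite{sv}, and we claim no novelty for that case. The way in which the free functions enter, one in each of two scale factors, also occurs in the $H_{ab}=0$ solutions of \cite{vw}.

We first check the field equations. The $(t,x)$ part of the metric is the flat metric $-dUdV$; let $\mu,\nu$ run over $U,V$. Since $B_{,z}=0=C_{,y}$, the only connection forms of the coframe $(dU,dV,Bdy,Cdz)$ are $\Gamma^2{}_\mu=B_{,\mu}dy$ and $\Gamma^3{}_\mu=C_{,\mu}dz$, together with those related by antisymmetry. The derivatives of $f$ and $g$ therefore drop out of the curvature. Since also $B_{,UV}=0=C_{,UV}$, the only Ricci components in this coframe are
\begin{equation}
R_{\mu\nu}=-\frac{B_{,\mu\nu}}{B}-\frac{C_{,\mu\nu}}{C}\,,\qquad
R_{22}=R_{33}=\frac{2(B_{,U}C_{,V}+B_{,V}C_{,U})}{BC}\,.
\label{ricci}
\end{equation}
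By Eq. (\ref{pq}),
\[
B_{,UU}=-\kappa U^{p-2},\quad B_{,VV}=-\kappa fV^{-q-2},\quad
C_{,UU}=\kappa gU^{q-1},\quad C_{,VV}=-\kappa V^{-p-1}.
\]
With $M=U^{p-1}V^{-p}+fg\,U^qV^{-q-1}$, we find
\[
B_{,U}C_{,V}+B_{,V}C_{,U}=\kappa M\,,\quad
CB_{,UU}+BC_{,UU}=-\kappa M\frac VU\,,\quad
CB_{,VV}+BC_{,VV}=-\kappa M\frac UV\,.
\]
Now $t=\sqrt{UV}$ gives $(u_U)^2=V/4U$, $(u_V)^2=U/4V$ and $u_Uu_V=\frac14=-\frac12g_{UV}$. Hence Eq. (\ref{ricci}) is the dust equation $R_{ab}=\rho(u_au_b+\frac12g_{ab})$, with
\begin{equation}
\rho=\frac{4\kappa M}{BC}>0\,.
\label{rho}
\end{equation}

To describe the solution, define
\[
F=fU^{-p}V^{-q}\,,\qquad G=gU^{1+q}V^{p-1}\,,\qquad
\alpha=\frac1{1-F}\,,\qquad \beta=\frac G{1+G}\,,
\]
so that $0<F<1$ and $0<\beta<1<\alpha$. The functions
\begin{equation}
\begin{aligned}
\ln F&=\ln f-(p+q)\ln t-(p-q)x\,,\\
\ln G&=\ln g+(p+q)\ln t+(2+q-p)x
\end{aligned}
\label{FG}
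\end{equation}
have the nonzero Jacobian $-2(p+q)(1+q-p)$ with respect to $(\ln t,x)$. Thus $\alpha$ and $\beta$ are functionally independent. In the frame $e_1=t^{-1}\partial_x$, $e_2=B^{-1}\partial_y$, $e_3=C^{-1}\partial_z$, the tensor $K_{ab}$ is diagonal, and
\begin{equation}
t^2\rho=4\kappa(\alpha-\beta)\,,\quad t\theta_1=1\,,\quad
t\theta_2=(p+q)\alpha-q\,,\quad t\theta_3=1-p+(p+q)\beta\,.
\label{kin}
\end{equation}
All three expansion rates are positive. Equation (\ref{E}) gives
\begin{equation}
(E_{ij})+\tfrac16\rho\,\mathbf 1=\frac{\kappa}{t^2}\,\mathrm{diag}\,(0,\;2\alpha-1,\;1-2\beta)\,.
\label{Esol}
\end{equation}
Thus $[\sigma,E]=0$, and the solution is transverse. From Eq. (\ref{H23}),
\begin{equation}
H_{23}=\frac1B\left(\frac{B_{,x}}t\right)_{\!,t}=-\frac\kappa{t^2}\,.
\label{Hsol}
\end{equation}
The diagonal components $H_{ii}$ vanish because the metric is diagonal. The components $H_{13}$ and $H_{12}$ vanish because only $B$ depends on $y$, and only $C$ on $z$. The definition of the curl and Eq. (\ref{Hdot}) then give
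\[
\curl H_{33}=\frac{B_{,x}}{tB}H_{23}=-\frac{\kappa\,(p-qF)}{t^3(1-F)}<0\,,\qquad
\curl E_{23}=\frac{\kappa\,(\theta_2+\theta_3)}{2t^2}>0\,.
\]

Up to a multiple of the identity, the matrix $t^2(E+iH)/\kappa$ is
\[
\begin{pmatrix}0&0&0\\0&2\alpha-1&-i\\0&-i&1-2\beta\end{pmatrix}.
\]
It has a repeated eigenvalue only if $\alpha+\beta=2\alpha\beta$ or $\alpha+\beta=2$. Away from these two hypersurfaces the Petrov type is~I.

It remains to exclude symmetries. A local Killing vector preserves the Ricci tensor, and hence $\rho$ and $u^a$. It therefore annihilates every scalar constructed covariantly from $u^a$ and the metric. Since $H_{ab}H^{ab}=2\kappa^2/t^4$, the time $t$ is such an invariant. By Eq. (\ref{kin}), $t^2\rho$ and $t\Theta$ determine $\alpha-\beta$ and $\alpha+\beta$, so that $F$ and $G$ are invariants. A further one is
\[
\D^a\ln F\;\D_a\ln F=\frac{(p-q)^2}{t^2}+\frac{f'^2}{f^2B^2}\,.
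\]
Put $r=p/(p-q)$. Eliminating $x$ from $B=t^pe^{px}(1-F)$ by Eq. (\ref{FG}), we see that $B$ is $f^r$ times a function of $t$ and $F$. It follows that
\[
J(y)=\left[(f^{-r})'\right]^2
\]
is an invariant. If $J$ were constant, $f^{-r}$ would be a positive affine function on the whole line, and $f$ would be constant. For nonconstant analytic $f$ and $g$, therefore,
\[
dt\wedge d\ln F\wedge dJ\wedge d\ln G=-(p-q)\,J'\,\frac{g'}g\;dt\wedge dx\wedge dy\wedge dz
\]
is nonzero on an open dense set. The Killing vector vanishes on that set, and hence throughout its domain. This proves (A).

\section{Freedom allowed by the transverse condition}

We measure the generality of a class of analytic solutions in the usual way, by counting free Taylor coefficients (see e.g. \cite{kl}). An arbitrary function of $d$ variables contributes about $k^d/d!$ coefficients through order $k$. For unrestricted irrotational dust the count grows like $k^3$.

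Take an analytic transverse solution, and an event $O$ near which the shear has a constant number, two or three, of distinct eigenvalues. Such events form an open dense set unless the solution is FLRW. We use comoving coordinates with $t=0$ at $O$. On the surface $t=0$, the $x^i$ are Riemann normal coordinates centred at $O$, with axes along shear eigenvectors. If the shear is degenerate, we take $\theta_2=\theta_3$. These {\em normal coordinates} are unique up to a constant orthogonal transformation, so they contain no gauge functions.

Let $h_{ij}(t,x;\lambda)$ be any analytic family of transverse solutions in normal coordinates, with the same shear multiplicities throughout, which reduces to the given solution at $\lambda=0$. The number of parameters $\lambda$ is arbitrary. Let $\mathcal N(k)$ be the rank, at $\lambda=0$, of the map from $\lambda$ to the Taylor coefficients of $h_{ij}$ at $O$ of order at most $k$ in $(t,x)$.

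\medskip\noindent
{\bf (B)} {\em There is a constant $\mathcal C$, depending on the given solution but not on the family, such that $\mathcal N(k)\leq\mathcal Ck$ for all $k\geq1$. Linear growth is attained by the solutions (\ref{metric}).}
\medskip

The first-order variations of $h_{ij}$ with $\lambda$ form a vector space. Expand each of them about the worldline $x=0$:
\[
\delta h_{ij}=\sum_{m\geq0}P^{(m)}_{ij}(t,x)\,,
\]
where $P^{(m)}$ is a homogeneous polynomial of degree $m$ in $x$. We will derive (B) from the following statement.

\medskip\noindent
$(*)$ {\em There is an integer $c$, depending only on the given solution, with this property. Let $m\geq17$ and $n\geq c$, and consider the variations whose terms of degree less than $m$ are all $O(t^n)$. On this space, at most 16 linear conditions suffice to make $P^{(m)}=O(t^{n-c})$.}
\medskip

Indeed, take $n=(c+1)k+1$. Requiring $P^{(0)},\dots,P^{(16)}$ to be $O(t^n)$ imposes at most $6\binom{19}{3}n$ linear conditions. Applying $(*)$ successively for $m=17,\dots,k$ imposes at most $16k$ more, and lowers $n$ by at most $ck$ in total. All terms of degree at most $k$ are then $O(t^{k+1})$, so the variation vanishes through order $k$. Thus $\mathcal N(k)\leq6\binom{19}{3}n+16k$, which is the required bound.

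To prove $(*)$, write $P=P^{(m)}$. The symbol $\approx$ will mean equality up to $O(t^{n-c})$. The integer $c$ is increased a finite number of times, for instance when we differentiate in time, but it never depends on $m$, on $n$ or on the variation. We may assume that $n-c$ exceeds any fixed bound, since a final increase of $c$ covers the other cases.

We will use one observation repeatedly. Suppose that $\sum_s F_s(t)Y_s(x)\approx0$, where the $F_s$ come from a fixed finite list of analytic functions and the polynomials $Y_s$ are independent of $t$. Then this relation holds {\em exactly}, because the nonzero linear combinations of the $F_s$ have bounded order of vanishing at $t=0$.

\medskip
{\em Leading-order equations.} In the proof of $(*)$, the symbols $\theta_i$, $\Theta$ and $\rho$ denote values on the worldline $x=0$. There $h_{ij}=a_i^2(t)\delta_{ij}$, with $a_i(0)=1$. We write
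\[
d_i=a_i^{-1}\partial_i\,,\qquad \Delta=\sum_id_i^2\,,\qquad
s_1=\theta_2-\theta_3\,,\qquad w_1=a_2a_3s_1\,.
\]
Definitions and general equations with numerical indices include their cyclic permutations.

In each varied field equation, the terms of lowest degree in $x$ come from the highest spatial derivatives, with coefficients evaluated at $x=0$. By Eq. (\ref{ray}), the terms of $\delta\rho$ below degree $m$ are $\approx0$. The part of Eq. (\ref{evol}) of degree $m-2$ therefore says that the linearized Ricci tensor of $P$, about the flat metric $a_i^2\delta_{ij}$, is $\approx0$. In three dimensions the same follows for the linearized Riemann tensor:
\begin{equation}
\partial_k\partial_lP_{ij}+\partial_i\partial_jP_{kl}
-\partial_k\partial_jP_{il}-\partial_i\partial_lP_{kj}\approx0\,.
\label{sv}
\end{equation}
At $t=0$, normal coordinates give $\sum_jP_{ij}x^j=0$. Contracting Eq. (\ref{sv}) with $x^kx^l$ then yields $m(m+1)P_{ij}=0$ at $t=0$. Equation (\ref{sv}) is the Saint-Venant compatibility condition, so that
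\begin{equation}
P_{ij}\approx a_ia_j(d_i\xi_j+d_j\xi_i)\,,\qquad \xi_i|_{t=0}=0\,,
\label{xi}
\end{equation}
with $\xi_i$ homogeneous of degree $m+1$. Put $v_i=\dot\xi_i-\theta_i\xi_i$. To obtain $P\approx0$, it is enough to obtain $v_i\approx0$.

By Eq. (\ref{xi}), $P$ is the Lie derivative of the constant metric along the vector with components $\xi_i/a_i$. Likewise $\frac12\dot P_{ij}$ is the Lie derivative of the constant expansion tensor, plus $\frac12a_ia_j(d_iv_j+d_jv_i)$. For constant fields, $\Theta$ and $K_{ab}K^{ab}$ are constant and $\D_cK_{ab}=0$, so the Lie derivative terms do not change these quantities. Let $\rho\epsilon$ be the part of $\delta\rho$ of degree $m$. The momentum constraint in Eq. (\ref{mom}) at degree $m-1$, and Eq. (\ref{ray}) at degree $m$, become
\begin{gather}
\Delta v_i-d_i\sum_jd_jv_j\approx0\,,\label{cc}\\
\dot\epsilon\approx-\sum_id_iv_i\,,\qquad
\partial_t\sum_id_iv_i+2\sum_i\theta_id_iv_i+\tfrac12\rho\epsilon\approx0\,.\label{eps}
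\end{gather}

We now use the transverse condition, in the form (\ref{form}). Choose the initial eigenframe by projecting the vectors $\partial_i$ onto the eigenspaces of $K$ and orthonormalizing. The dual forms $\omega^i$ are then analytic functions of the initial values of $h_{ij}$ and $K_{ij}$. Hence $\delta\omega^i=\sum_jW_{ij}dx^j+O(|x|^{m+1})$, where $W_{ij}$ has degree $m$ and is {\em independent of time}. Varying Eq. (\ref{form}) gives
\begin{equation}
P_{ij}\approx a_i^2W_{ij}+a_j^2W_{ji}\qquad(i\neq j)\,.
\label{W}
\end{equation}
Since $A_i=1$ and $P=0$ at $t=0$, we also have $W_{ij}=-W_{ji}$ for all $i,j$.

Equations (\ref{xi}) and (\ref{W}) show that the quantities
\[
\phi_{ij}=d_j\xi_i-\frac{a_i}{a_j}W_{ij}\qquad(i\neq j)
\]
satisfy $\phi_{ij}\approx-\phi_{ji}$. Differentiating gives $\dot\phi_{ij}=d_jv_i+(\theta_i-\theta_j)\phi_{ij}$. With $\phi_1=\phi_{23}$, this reads
\begin{equation}
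d_2v_3-d_3v_2\approx-2\dot\phi_1\,,\qquad d_2v_3+d_3v_2\approx-2s_1\phi_1\,.
\label{phi}
\end{equation}
Thus $-2\dot\phi_i$ is the flat curl of $v_i$. It is divergence-free, and by Eq. (\ref{cc}) it is also curl-free. Therefore
\begin{equation}
\dot\phi_i\approx d_i\psi\,,\qquad\Delta\psi\approx0\,,
\label{psi}
\end{equation}
for some $\psi$ of degree $m+1$.

Put $T_i=d_i\phi_i$, so that $\dot T_i\approx d_i^2\psi-\theta_iT_i$. The identity $d_3d_2\xi_1=d_2d_3\xi_1$ gives
\[
T_2+T_3\approx\nu_1\equiv\frac{a_1}{a_2a_3}N_1\,,\qquad N_1=\partial_2W_{13}-\partial_3W_{12}\,.
\]
The $N_i$ are time-independent polynomials of degree $m-1$. Differentiating this relation and using $\Delta\psi\approx0$, we get $d_1^2\psi\approx s_2T_2-s_3T_3$. In terms of the $\nu_i$,
\begin{equation}
d_1^2\psi\approx\mathcal H_1\equiv\tfrac12(s_2-s_3)\nu_1+\tfrac12s_1(\nu_2-\nu_3)\,,
\qquad\sum_i\mathcal H_i=0\,.
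\label{calH}
\end{equation}

We will use Eq. (\ref{calH}) to remove $\psi$. Once $\psi\approx0$, the $\phi_i$ may be replaced by their initial values, and $v_i\approx d_i\chi$ for some $\chi$ of degree $m+2$. Equation (\ref{phi}) becomes
\begin{equation}
\partial_2\partial_3\chi\approx-w_1\phi_1\,.
\label{chi}
\end{equation}
Equations (\ref{eps}) become $\dot\epsilon\approx-\Delta\chi$ and $\Delta\dot\chi\approx-\frac12\rho\epsilon$. Eliminating $\epsilon$, we find
\begin{equation}
\sum_ia_i^{-2}L_i\,\partial_i^2\chi\approx0\,,\qquad
L_i=\partial_t^2+(\Theta-2\theta_i)\partial_t-\tfrac12\rho\,.
\label{L}
\end{equation}

\medskip
{\em Nondegenerate shear.} Here all $s_i\neq0$. We first show that $\psi\approx0$ holds automatically. Equation (\ref{calH}) implies the exact relations
\begin{equation}
a_j^{-2}\partial_j^2\mathcal H_i=a_i^{-2}\partial_i^2\mathcal H_j\qquad\text{for all }t\,.
\label{rel}
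\end{equation}
Consider their algebraic counterpart, in which the $N_i$ are complex numbers and the $\partial_i^2$ are replaced by complex numbers $b_i$, not all zero. We claim that it forces $\mathcal H_i\equiv0$.

Put $\mu_i=b_i/a_i^2$. The relations say that $(\mathcal H_i)$ is proportional to $(\mu_i)$ at each time. If $(\mathcal H_i)\not\equiv0$, then $\sum_i\mu_i\equiv0$, and differentiation gives $\sum_i\theta_i\mu_i\equiv0$. Hence $(\mu_i)$ is proportional to $(s_i)$. In particular all $b_i\neq0$, and $\mathcal H_i/s_i$ is independent of $i$. The expression
\[
2a_1a_2a_3\frac{\mathcal H_1}{s_1}
=b_1N_1\frac{\mu_2-\mu_3}{\mu_1^2}+\frac{b_2N_2}{\mu_2}-\frac{b_3N_3}{\mu_3}
\]
must therefore equal its cyclic permutations. Since $\mu_1/\mu_2$ is not constant, these homogeneous equations hold at infinitely many points of the projective line $\sum_i\mu_i=0$, and so identically on it. Only the displayed expression can have a double pole at $\mu_1=0$. Hence $N_1=0$, and similarly $N_2=N_3=0$. This contradiction proves the claim.

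To pass from numbers to polynomials we use a classical fact \cite{mac}. If $j\leq3$ forms of degree $\ell$ in three variables have a common complex zero set of dimension $3-j$, then the quotient of the polynomial ring by their ideal has Hilbert series
\begin{equation}
\frac{(1-\tau^\ell)^j}{(1-\tau)^3}\,.
\label{hilb}
\end{equation}
In particular, any set of forms of degree $\ell$ with no nonzero common zero generates all forms of degree $3\ell-2$. To see this, apply Eq. (\ref{hilb}) to three generic linear combinations of them.

As $i$ and $t$ vary, the $\mathcal H_i$ span a space of linear forms in $N_1,N_2,N_3$. Let $Y_1,\dots,Y_\ell$ be a basis, with $\ell\leq3$. Equations (\ref{rel}) form a linear system for the $Y$'s, with coefficients linear in the $\partial_i^2$. By the claim, its matrix has rank $\ell$ for every $b\neq0$, so its $\ell\times\ell$ minors have no nonzero common zero. By Cramer's rule, each minor annihilates each $Y$. Consequently every product of seven of the operators $\partial_i^2$ annihilates each $Y$. A nonzero polynomial with this property has degree at most $2\cdot6+3=15$, whereas the $Y$'s have degree $m-1\geq16$. Thus $\mathcal H_i=0$. It follows that $\partial_i^2\psi\approx0$ for every $i$, and so $\psi\approx0$.

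Equations (\ref{chi}) and (\ref{L}) now give the exact relations
\begin{gather}
w_1\partial_1\phi_1=w_2\partial_2\phi_2=w_3\partial_3\phi_3\,,\label{www}\\
Q(t)\phi_1=0\,,\qquad Q(t)=\sum_ia_i^{-2}(L_iw_1)\,\partial_i^2\,.\label{Q}
\end{gather}

Suppose that $\partial_1\phi_1\neq0$ for some variation. By Eq. (\ref{www}) the $w_i$ have constant ratios. The identity $\sum_ia_iw_i=0$ then confines the nonconstant point $(a_1:a_2:a_3)$ to a line whose three coefficients are nonzero. On this line the $a_i$ vanish at three different points. Comparing poles shows that
\begin{equation}
a_1^{-2},\ a_2^{-2},\ a_3^{-2}\quad\text{are linearly independent functions of }t\,.
\label{indep}
\end{equation}
If constants $b_i$ satisfy $\sum_ib_ia_i^{-2}L_iw_1\equiv0$, then $\eta=\sum_ib_ia_i^{-2}$ obeys
\[
\dot w_1\dot\eta+\left(\ddot w_1+\Theta\dot w_1-\tfrac12\rho w_1\right)\eta=0\,.
\]
Since $\rho w_1\neq0$, this equation has at most one independent analytic solution. By (\ref{indep}), the vectors $(b_i)$ in question form a space of dimension at most one. The operators $Q(t)$ therefore include two independent diagonal quadrics, and these vanish together on only finitely many lines. The polynomials of degree $m$ annihilated by both are dual to the degree $m$ part of the quotient ring. By Eq. (\ref{hilb}) with $j=\ell=2$, they form a space of dimension four. Thus, whether or not our supposition holds, at most {\em four} conditions ensure $\partial_1\phi_1=0$. By Eq. (\ref{www}), all $\partial_i\phi_i$ then vanish.

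Now $\phi_1$ depends only on $x^2$ and $x^3$. The functions $L_2w_1$ and $L_3w_1$ cannot both vanish identically: their difference is $2s_1\dot w_1$ up to sign, and for constant $w_1$ both equal $-\frac12\rho w_1$. Hence Eq. (\ref{Q}) provides a nonzero quadric in $\partial_2,\partial_3$ which annihilates $\phi_1$. This confines $\phi_1$ to a two-dimensional space. The same applies to $\phi_2$ and $\phi_3$, so {\em six} further conditions give $\phi_i=0$.

Finally, Eq. (\ref{chi}) gives $\chi\approx\sum_i\chi_i(t)(x^i)^{m+2}$, and Eq. (\ref{L}) gives $L_i\chi_i\approx0$. The {\em six} conditions $\chi_i(0)=\dot\chi_i(0)=0$ make $\chi\approx0$. We have reached $v_i\approx0$ with at most 16 conditions.

\medskip
{\em Degenerate shear.} Here $A_2=A_3$ throughout the family, so that $P_{22}\approx P_{33}$ and $P_{23}\approx0$. By Eq. (\ref{xi}),
\begin{equation}
\partial_2v_2\approx\partial_3v_3\,,\qquad\partial_2v_3\approx-\partial_3v_2\,.
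\label{cr}
\end{equation}
These are the Cauchy-Riemann equations. With Eqs. (\ref{phi}) and (\ref{psi}) they give $(\partial_2^2+\partial_3^2)\partial_1\psi\approx0$, and hence $\partial_1^3\psi\approx0$. On harmonic polynomials of any fixed degree, the kernel of $\partial_1$ has dimension at most two, so that of $\partial_1^3$ has dimension at most six. Thus {\em six} conditions make $\psi=0$ at $t=0$. Since $s_1=0$ and $s_2=-s_3\neq0$, Eq. (\ref{calH}) reduces to
\[
\mathcal H_1=\frac{s_2a_1}{a_2^2}N_1\,,\qquad
\mathcal H_2-\mathcal H_3=\frac{s_2}{a_1}(N_3-N_2)\,,\qquad \sum_i\mathcal H_i=0\,.
\]
The $\mathcal H_i$ vanish initially, and therefore at all times. Hence $\psi\approx0$.

Equations (\ref{cr}) now give
\[
\chi\approx\chi_1(x^1)^{m+2}+(\chi_2x^2+\chi_3x^3)(x^1)^{m+1}
+\chi_4\left[(x^2)^2+(x^3)^2\right](x^1)^m\,,
\]
where $\chi_1,\dots,\chi_4$ depend only on $t$. Impose the {\em three} conditions that $\chi_2,\chi_3,\chi_4$ vanish initially. Equation (\ref{chi}) at $t=0$ gives $\phi_2=\phi_3=0$, and the same equation then gives $\chi_2\approx\chi_3\approx\chi_4\approx0$. Lastly $L_1\chi_1\approx0$, and {\em two} more conditions make $\chi\approx0$. The total is 11. This completes the proof of $(*)$, and of the bound in (B).

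\medskip
To see that linear growth occurs, take the solution (\ref{metric}) at an event with $y=0$ and distinct $\theta_i$. Near this event, replace $f$ by $f+\sum_{j=1}^{k-2}\lambda_jy^j$. A variation whose lowest term is $y^j$ changes the metric only from spatial degree $j$, and hence the normal coordinates only from degree $j+1$. By Eq. (\ref{kin}), it changes $\rho$ at degree exactly $j$. Since $\rho$ is determined by derivatives of the metric up to second order, the variation is nonzero through order $k$. Thus $\mathcal N(k)\geq k-2$ for this family, which proves the rest of (B).

\section{Purely radiative fields}

When the gravito-electric field is transverse too, the remaining free functions disappear. Purely radiative solutions with degenerate shear are spatially homogeneous \cite{kvd}, and so depend only on constants. It suffices to treat the nondegenerate case.

\medskip\noindent
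{\bf (C)} {\em Let two analytic purely radiative solutions have three distinct shear eigenvalues at $O$. If their metrics in normal coordinates have the same Taylor polynomial of order 20 at $O$, then they coincide near $O$.}
\medskip

We first show that the evolution along each worldline is governed by a closed system of ordinary differential equations. By Eq. (\ref{div}), $(\Div E)_a=0$ gives
\begin{equation}
H_{23}=-\frac{e_1\rho}{3(\theta_2-\theta_3)}
\label{pr}
\end{equation}
and its cyclic permutations, as noted in \cite{vbkw}. Let
\[
X=\left(\rho,\ \theta_i,\ c^k_{ij},\ e_i\rho,\ e_i\Theta\right),
\]
and let $E$ stand for the eigenvalues of $E_{ab}$. All the functions below are rational, with poles only where two of the $\theta_i$ coincide.

Equations (\ref{H23}) and (\ref{pr}) express every $H_{ij}$, and every $e_i\theta_j$ with $i\neq j$, as a function of $X$. The same follows for $e_i\theta_i$, since $e_i\Theta$ belongs to $X$. Equation (\ref{comm}) and the Jacobi identity give, for any scalar $S$,
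\begin{equation}
\begin{aligned}
\partial_t(e_iS)&=e_i\dot S-\theta_ie_iS\,,\\
\dot c^k_{ij}&=(\theta_k-\theta_i-\theta_j)c^k_{ij}+\delta^k_i\,e_j\theta_i-\delta^k_j\,e_i\theta_j\,.
\end{aligned}
\label{jac}
\end{equation}
Together with Eqs. (\ref{ray}) and (\ref{E}), these show that $\dot X$ is a function of $(X,E)$. Differentiating the expression for $e_i\theta_j$ in time, we find that $e_i\dot\theta_j$ is a function of $(X,E)$. By Eq. (\ref{E}), so is $e_iE$. It then follows from Eq. (\ref{jac}) that $\partial_t(e_iX)$ is a function of
\[
Z=(X,\ E,\ e_iX)\,.
\]
Finally, the Bianchi identity \cite{m}
\[
\dot E_{ab}=-\Theta E_{ab}+3\sigma_{c\langle a}E_{b\rangle}{}^c+\curl H_{ab}-\tfrac12\rho\sigma_{ab}
\]
makes $\dot E$ a function of $Z$, because the $H_{ij}$ are functions of $X$. Thus $Z$ obeys an autonomous system $\dot Z=\Phi(Z)$, with the same $\Phi$ for all solutions.

The components of $Z$ involve at most four derivatives of the metric. The Taylor polynomial of order 20 therefore fixes the initial values of $Z$, and the forms $\omega^i$, through degree 16 in $x$. By the autonomous system it fixes the $\theta_i$ through degree 16 at all nearby times, and hence also the metric (\ref{form}).

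If the two solutions differ, their difference thus begins with a term $P\neq0$ of some degree $m\geq17$. Terms nonlinear in the difference have higher degree, so $P$ satisfies the leading-order equations of the previous section exactly. In particular $\psi=0$ and $v_i=d_i\chi$.

At degree $m-1$, the difference in $H_{ab}$ is the flat curl of $d_id_j\chi$, which is zero. The condition $\frac13\D_a\rho+[\sigma,H]_a=0$ at that degree gives $\partial_i\epsilon=0$. Hence $\epsilon=0$, and $\Delta\chi=0$ by Eq. (\ref{eps}). Equation (\ref{chi}) then gives $\Delta\phi_i=0$ for all $t$.

If $\partial_1\phi_1\neq0$, statement (\ref{indep}) would force $\partial_j^2\phi_1=0$ for every $j$. This is impossible for a nonzero polynomial of degree $m>3$. So $\partial_1\phi_1=0$, and $a_2^{-2}\partial_2^2\phi_1+a_3^{-2}\partial_3^2\phi_1=0$. Since $a_2/a_3$ is not constant, both terms vanish and $\phi_1=0$. Likewise $\phi_2=\phi_3=0$. Thus $\chi=\sum_i\chi_i(t)(x^i)^{m+2}$, which is harmonic only if it vanishes. Then $P=0$, a contradiction. This proves (C).

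\section{Conclusion}

We have found that the integrability conditions of \cite{smel} do not force any continuous symmetry. The metric (\ref{metric}), with for example $f=2+\sin y$ and $g=2+\sin z$, satisfies the whole chain and has no Killing vector. The broader expectation of \cite{smel}, that transverse solutions are very special, is correct, and (B) gives it a precise form. The number of free Taylor coefficients drops from cubic to linear growth, and no slower rate holds in general. The proofs of (B) and (C) also apply with a cosmological constant, which does not enter the leading-order equations. We have not tried to optimize the numbers 16, 17 and 20.

The new solutions are well behaved after their initial singularity. Each worldline emerges from a density singularity at the time given by $t^{p+q}=f(y)e^{-(p-q)x}$. The dust then expands forever in all three directions, without shell crossing. Setting $f=g=0$ gives the self-similar Bianchi type~VI$_h$ dust models \cite{em,c}. On this background $F$ and $G$ are exact decaying and growing modes, proportional to $t^{-(p+q)}$ and $t^{p+q}$. For $p=\frac12$ the background is one of the purely radiative type~VI$_0$ models discussed in \cite{smel}. That model therefore has perturbations which break all of its continuous symmetries and keep $H_{ab}$ transverse to every order. The family does not contain an FLRW dust model.

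For purely radiative fields, (C) shows a sharp contrast with linear theory, where a transverse wave can carry an arbitrary profile \cite{he}. An exact analytic solution is fixed locally by finitely many numbers at one event, so it has no arbitrary profile to carry. The result needs neither the alignment of $H_{ab}$ with the shear nor the degeneracy of the shear assumed in \cite{vbkw,bkvw,kvd}. It does not decide whether every purely radiative solution is spatially homogeneous, but it shows that any exceptions depend only on finitely many parameters. We have also not classified all transverse solutions.

\end{document}
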